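\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,a4wide}
\numberwithin{equation}{section}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{Exotic supergravities and the equivalence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exotic $\mN=(4,0)$ and $\mN=(3,1)$ multiplets in six dimensions have no graviton, yet both reduce on a circle to the multiplet of maximal 5D supergravity. Montero and Tartaglia placed the $(4,0)$ theory in the Swampland using the no global symmetries conjecture, and left the $(3,1)$ theory open. We exclude both as completions of 5D supergravity, without using any Swampland conjecture. Supersymmetry and the soft graviton theorem force the singlet central charge of the maximal 5D superalgebra to vanish on every particle, whereas the Kaluza--Klein modes of both theories carry it. An independent argument, based on the equivalence principle, shows that the Kaluza--Klein modes of a 6D $(n_+,n_-)$ theory can gravitate only if $n_\pm\leq 2$. This bound is sharp, and it also excludes $(3,0)$ supersymmetry. Finally, with or without supersymmetry, the exotic tensor of the $(3,1)$ multiplet reduces to a graviton of odd intrinsic parity, so Newton's constant vanishes unless a $\mathbb{Z}_2$ rotation is broken.
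\end{abstract}

\section{Introduction and summary}

Can Einstein gravity descend from a higher-dimensional theory that has no graviton? For free fields it can. Six dimensions admit two chiral multiplets with 32 supercharges and spins $\leq 2$, with $\mN=(4,0)$ and $\mN=(3,1)$ supersymmetry, in which a self-dual tensor of mixed symmetry takes the place of the metric \cite{Strathdee}. On a circle, each gives the fields of maximal 5D supergravity. Hull proposed that the match survives interactions, and that the $(4,0)$ theory is a strong coupling limit of 5D supergravity \cite{Hull}. Such a theory would complete gravity in a way unknown in string theory, so the question of string universality with 32 supercharges cannot be settled without deciding whether it exists.

Montero and Tartaglia \cite{MT} approached this problem from the Swampland. They observed that the $(4,0)$ theory on $S^1$ has no Kaluza--Klein (KK) photon. KK momentum is then an exact global symmetry, which quantum gravity is conjectured to forbid. The $(3,1)$ theory does have a candidate photon, and they could not exclude it. An unpublished argument of Hull, reported in \cite{MT}, applies when the 5D theory has the dualities of M-theory on $T^6$, but leaves room for other components of moduli space. Reference \cite{MT} also classified general exotic spin-2 fields, and found that the tensor of the $(3,1)$ multiplet is the only one to pass its tests.

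In this note we ask whether the KK modes of these theories can couple to the 5D graviton at all. We obtain three results.
\begin{enumerate}
\item In a 5D theory of gravity with 32 supercharges, the singlet central charge $K$ vanishes on every particle, BPS or not. This excludes the $(3,1)$ theory. It also excludes the $(4,0)$ theory, with no conjecture about global symmetries.
\item For any number of supercharges, and whatever their spins, the KK modes of a 6D $(n_+,n_-)$ theory can obey the equivalence principle only if $n_\pm\leq2$. For the $(4,0)$ and $(3,1)$ multiplets, their cubic coupling to the graviton multiplet vanishes identically.
\item Without supersymmetry, the $(3,1)$ tensor gives a vanishing Newton constant on every circle on which a certain rotation by $\pi$ is unbroken.
\end{enumerate}
The arguments use standard properties of the 5D S-matrix, which we list as assumptions. They need no 6D Lagrangian, no 6D locality and no duality symmetry.

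Section \ref{sec:2} reviews the exotic multiplets, their central charges and earlier work on their interactions. Section \ref{sec:3} gives two independent arguments against the $(4,0)$ and $(3,1)$ theories. Section \ref{sec:4} treats theories with less supersymmetry or none, and Section \ref{sec:5} describes what remains open. The selection rule behind the second result is proved in Appendix \ref{sec:A}.

\section{Review of the exotic theories and their central charges}\label{sec:2}

\subsection{Field content and dimensional reduction}

Under the 6D little group $SU(2)\times SU(2)$, the ordinary graviton is a $\mathbf{(3,3)}$. The $(3,1)$ multiplet contains instead a tensor $D_{MNP}$ in the $\mathbf{(4,2)}$, and the $(4,0)$ multiplet a tensor $C_{MNPQ}$ in the $\mathbf{(5,1)}$. On a circle along $x^5$ the 5D graviton is $D_{5(\mu\nu)}$ or $C_{\mu5\nu5}$, respectively \cite{Hull}.

We use signature $(+,-,-,-,-)$ in five dimensions. Commuting spinors $\eta\in\mathbb{C}^4$ have an invariant antisymmetric form, and
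\begin{equation}
\{\slashed x,\slashed y\}=2\,x\cdot y,\qquad \br{\eta}{\slashed x\,\eta'}=\br{\slashed x\,\eta}{\eta'} .
\end{equation}
It follows that $\br{\eta}{\slashed x\eta'}$ is antisymmetric in $\eta,\eta'$, while $\br{\eta}{[\slashed x,\slashed y]\eta'}$ is symmetric. On particle states, the algebra of $8n$ supercharges $Q^a(\eta)$, $a=1,\dots,2n$, is
\begin{equation}\label{alg}
\{Q^a(\eta),Q^b(\eta')\}=\Omega^{ab}\br{\eta}{\slashed P\eta'}+Z^{ab}\br{\eta}{\eta'},
\qquad K\equiv\frac{1}{2n}\Omega_{ab}Z^{ab}.
\end{equation}
Here $\Omega^{ab}=\Omega_{ab}$ is the standard symplectic matrix, with $\Omega^2=-1$, and $Z^{ab}$ is antisymmetric and central. A Lorentz generator $L$ obeys $[L,Q^a(\eta)]=Q^a(L\eta)$. Its actions on vectors and spinors are related by $[L,\slashed x]=(Lx)_\mu\Gamma^\mu$.

On a multiplet of mass $m$ one can choose a basis in which $Z^{ab}=z_a\Omega^{ab}$ (no sum), with real $z_a$ that are equal in pairs and satisfy $|z_a|\leq m$ \cite{HullBPS}. In particular, $Z^{ab}=0$ on massless particles. A massive multiplet is half-BPS of \emph{type} $(n_+,n_-)$, with $n_++n_-=n$, if $2n_+$ of the $z_a$ equal $m$ and the other $2n_-$ equal $-m$.

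In the 6D $(n_+,n_-)$ algebra, supercharges of the two chiralities anticommute to $\slashed P+P_5$ and $\slashed P-P_5$. A KK mode of a massless field with $P_5=m>0$ is therefore half-BPS of type $(n_+,n_-)$, and has
\begin{equation}\label{K}
K=\frac{n_+-n_-}{n}\,P_5 .
\end{equation}
This gives $K=0$ for ordinary $(2,2)$ supergravity, $K=P_5/2$ for the $(3,1)$ theory, and $K=P_5$ for the $(4,0)$ theory \cite{Hull,HullBPS,BHHS}.

We will use one more standard fact. A supercharge that anticommutes with all supercharges on a multiplet acts on it as zero. On a massless or half-BPS multiplet the remaining ones generate a Clifford algebra, whose unique irreducible module has dimension $2^{2n}$. For $n=4$, the 5D supergravity multiplet and the KK multiplets of the three theories above all have 256 states, so each is irreducible under the supercharges alone.

\subsection{Earlier work on interactions}

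There are no-go theorems for local Lagrangian interactions of exotic tensors \cite{BBC}, and obstructions to generating the 5D Chern--Simons terms \cite{MSZ}. These do not settle the matter, since the 6D theory is not expected to have a Lagrangian, and the proposal is still being pursued \cite{ISV,GSS}. On the amplitudes side, Czech, Huang and Rozali \cite{CHR} wrote down a candidate 5D cubic vertex for the KK modes of the $(4,0)$ theory. Chiodaroli, G\"unaydin, Johansson and Roiban \cite{CGJR} found no covariant form for related candidate amplitudes of $(2,0)$ tensor multiplets.

Several ideas that we use are known. Hull stressed that none of the 27 vectors of 5D supergravity couples to $K$ \cite{Hull}, and central charges in supergravity are generally expected to be gauged \cite{deWit}. Combining soft theorems with supersymmetry goes back to \cite{GP}, and the relation between central charges and soft graviphotons is discussed in \cite{JR,Tropper}. Supergravity couplings of massive multiplets with central charges have been studied on shell in four dimensions in \cite{CZ,Trott}. What we add is a Ward identity that isolates $K$ and involves only soft gravitons, together with a selection rule for all half-BPS multiplets in five dimensions.

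\section{The singlet charge of the $(4,0)$ and $(3,1)$ theories}\label{sec:3}

Suppose that one of the exotic theories on $S^1$ completes maximal 5D supergravity. We take this to mean the following.
\begin{enumerate}
\item[(A)] There is a 5D S-matrix invariant under Lorentz transformations and the superalgebra \eqref{alg}, which act additively on asymptotic particles. These particles include the supergravity multiplet and a KK multiplet with $P_5\neq0$.
\item[(B)] The graviton obeys the soft theorem \eqref{soft} below, with coupling $\kappa\neq0$. No particle is free: each enters some connected amplitude that is nonzero at pairwise non-proportional momenta.
\end{enumerate}
Assumption (A) plays the role of the two assumptions of \cite{MT}. Assumption (B) says that the 5D theory is Einsteinian at long distances. The amplitude it asks for is supplied by small-angle scattering through graviton exchange.

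\subsection{The argument from soft gravitons}

Let $\M(\Psi)$ be a connected amplitude, including its momentum delta function, evaluated on a smooth wave packet $\Psi$ of particles with momenta $p_i$. All particles are treated as incoming, so outgoing ones have their momenta and charges reversed. Let $\M(\chi;\Psi)$ be the amplitude with an additional massless state $\chi$ of real momentum $k=\omega\hat k$. We take $\Psi$ supported where the $p_i$ are pairwise non-proportional and $p_i\cdot k\neq0$.

If $\chi$ is a graviton with polarization $\eps_\mu\eps_\nu$, where $\eps^2=\eps\cdot k=0$, the soft theorem \cite{Weinberg,CS} states that as $\omega\to0$
\begin{equation}\label{soft}
\M(\chi;\Psi)=\kappa\,\M\big((S_0+S_1)\Psi\big)+o(1),\qquad
S_0=\sum_i\frac{(\eps\cdot p_i)^2}{p_i\cdot k},\qquad
S_1=\sum_i w_iL_i .
\end{equation}
Here $w_i=(\eps\cdot p_i)/(p_i\cdot k)$, and $L_i$ is the Lorentz generator (orbital plus spin) of particle $i$ defined by
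\begin{equation}
Lx=k\,(\eps\cdot x)-\eps\,(k\cdot x),\qquad L\eta=\tfrac12\slashed k\slashed\eps\,\eta .
\end{equation}
There is no ordering ambiguity, because $L_i$ commutes with $w_i$. Other polarizations follow by linearity. Equation \eqref{soft} has been proved for hard particles of any mass and spin, to all orders in perturbation theory, in generally covariant theories with five or more noncompact dimensions \cite{Sen,LS}. The proof requires that massless bosons have no cubic couplings without derivatives, which is true in ungauged supergravity.

Now fix a spinor $\eta$, write $Q^a=Q^a(\eta)$, and define
\begin{equation}
\mathcal{O}=\Omega_{ab}Q^aQ^b,\qquad \zeta=\slashed k\slashed\eps\,\eta,\qquad v^\mu=\br{\zeta}{\Gamma^\mu\eta}.
\end{equation}
The supersymmetry Ward identities are $\M(Q\Psi)=0$ and $\M(Q\chi;\Psi)=-(-1)^{|\chi|}\M(\chi;Q\Psi)$. For a graviton $\chi$, using the second one twice gives $\M(Q^bQ^a\chi;\Psi)=-\M(\chi;Q^aQ^b\Psi)$. Contracting with $\Omega_{ab}$,
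\begin{equation}\label{ward}
\M(\mathcal{O}\chi;\Psi)=\M(\chi;\mathcal{O}\Psi).
\end{equation}
We will evaluate both sides in the soft limit.

For the left side we need the action of $\mathcal{O}$ on the supergravity multiplet at momentum $k$. There, \eqref{alg} gives
\begin{equation}
[\mathcal{O},Q^c(\xi)]=-2\br{\eta}{\slashed k\xi}\,Q^c(\eta).
\end{equation}
Compare this with the spinor transformation
\begin{equation}
Y\xi=-2\big(\eta\,\br{\slashed k\eta}{\xi}+\slashed k\eta\,\br{\eta}{\xi}\big).
\end{equation}
The form $\br{\xi'}{Y\xi}$ is symmetric and $[Y,\slashed k]=0$, so $Y$ is a complex Lorentz generator in the little algebra of $k$. Since $Q^c(\slashed k\eta)$ vanishes on the multiplet, $\mathcal{O}-Y$ commutes with every supercharge. The multiplet is irreducible, so $\mathcal{O}-Y$ is a multiple of the identity. But $\mathcal{O}$ is a sum of commutators, and so is $Y$, because the little algebra $\mathfrak{iso}(3)$ is spanned by its commutators. Both are traceless, and therefore
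\begin{equation}\label{OY}
\mathcal{O}=Y\quad\text{on the supergravity multiplet.}
\end{equation}
In particular, $\mathcal{O}\chi$ is again a graviton. To find its polarization, note that for any vector $x$
\begin{equation}
(Y\eps)\cdot x=\tfrac14\tr\big(Y[\slashed\eps,\slashed x]\big)
=-\br{\eta}{[\slashed\eps,\slashed x]\,\slashed k\eta}
=2\br{\eta}{\slashed x\slashed\eps\slashed k\eta}=2\,v\cdot x ,
\end{equation}
where we used $\br{\eta}{\slashed k\eta}=0$. The polarization is thus $2(v_\mu\eps_\nu+\eps_\mu v_\nu)$. It is of order $\omega$, so only the leading soft factor survives:
\begin{equation}\label{lhs}
\M(\mathcal{O}\chi;\Psi)=4\kappa\,\M\Big(\sum_i w_i\,(v\cdot p_i)\,\Psi\Big)+o(1).
\end{equation}

On the right side of \eqref{ward}, $S_0$ commutes with the supercharges and drops out by $\M(Q\,\cdot)=0$. The same identity lets us replace $S_1Q^aQ^b$ by $\{[S_1,Q^a],Q^b\}$. We have $[S_1,Q^a]=\frac12\sum_iw_iQ_i^a(\zeta)$, where $Q_i$ acts on particle $i$ alone. Using \eqref{alg} with $n=4$,
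\begin{equation}\label{rhs}
\M(\chi;\mathcal{O}\Psi)=4\kappa\,\M\Big(\sum_i w_i\big[v\cdot p_i+\br{\zeta}{\eta}K_i\big]\Psi\Big)+o(1).
\end{equation}
The other 27 central charges have been removed by the contraction with $\Omega_{ab}$.

The momentum terms in \eqref{lhs} and \eqref{rhs} agree, as they must in ordinary supergravity. Nothing on the left matches the $K$ term, which is independent of $\omega$. For $\eps$ not proportional to $k$, the symmetric form $\br{\slashed k\slashed\eps\,\cdot}{\cdot}$ is nonzero, so we can choose $\eta$ with $\br{\zeta}{\eta}\neq0$. Since $\kappa\neq0$ and $\Psi$ is arbitrary, at every point of the support of $\M$ we must have
\begin{equation}\label{sum}
\sum_iK_i\,\frac{\eps\cdot p_i}{p_i\cdot k}=0
\end{equation}
for all null polarizations $\eps$ and generic real null $k$.

It remains to solve \eqref{sum}. Null polarizations span $k^\perp$, so the vector $\sum_iK_ip_i/(p_i\cdot k)$ is proportional to $k$. Equivalently,
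\begin{equation}
\sum_iK_i\,(p_i\wedge k)\prod_{l\neq i}(p_l\cdot k)=0 .
\end{equation}
This polynomial identity extends from the real light cone to the complex one. Let particle $j$ be massive. The null vectors in $p_j^\perp$ form an irreducible cone that spans $p_j^\perp$, and no other $p_l$ is proportional to $p_j$. Hence there is a null $k$ with $p_j\cdot k=0$ and $p_l\cdot k\neq0$ for all $l\neq j$. For this $k$ only the term $i=j$ remains, and $p_j\wedge k\neq0$, so $K_j=0$. Massless particles have $K=0$ in any case, and by (B) every particle appears in some nonzero amplitude. We have shown:

\begin{quote}
\textbf{Result 1.} \emph{If a 5D S-matrix with 32 supercharges contains the supergravity multiplet and satisfies (B), then $K=0$ on every particle. By \eqref{K}, neither the $(4,0)$ nor the $(3,1)$ theory can satisfy (A) and (B).}
\end{quote}

No vector coupling entered the derivation, so the candidate KK photon of the $(3,1)$ theory cannot help it. No duality was assumed, so the result holds on any component of moduli space. Making the KK modes unstable does not help either, since $K$ is conserved and would be inherited by a decay product. The number 32 entered through irreducibility in \eqref{OY}. With fewer supercharges the gravity multiplet is reducible under the supercharges alone, and $\mathcal{O}\chi$ contains a singlet graviphoton, whose soft factor can match the $K$ term.

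\subsection{The argument from the cubic vertex}

The KK modes would have Planckian masses, and one might doubt that the subleading term in \eqref{soft} applies to them. Our second argument does not use that term. Consider the on-shell vertex for a particle of mass $m>0$ to absorb a massless one, at the complex momenta
\begin{equation}\label{kin}
p=(m,0,0,0,0),\qquad k=\omega\,(0,0,1,i,0),\qquad (p+k)^2=m^2 .
\end{equation}
It is a linear map $T:\cH_p\otimes\cG_k\to\cH_{p+k}$, where $\cH$ and $\cG$ are the finite-dimensional state spaces of the massive and massless multiplets. States at complex momenta are defined by complex Lorentz transformations.

Let $\Lambda$ be the exponential of the generator $x\mapsto[k(p\cdot x)-p(k\cdot x)]/m^2$. It takes $p$ to $p+k$, so $T_\chi=\Lambda^{-1}T(\,\cdot\otimes\chi)$ is an operator on $\cH_p$ for each $\chi\in\cG_k$. We replace (B) by the equivalence principle in Weinberg's form \cite{Weinberg}.
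\begin{enumerate}
\item[(B$'$)] The vertex $T$ is invariant under the symmetries of the S-matrix, and for a graviton $\chi$ with polarization $\eps_\mu\eps_\nu$ we have $T_\chi\to2\kappa\,(\eps\cdot p)^2\,\mathbf{1}$ as $\omega\to0$, with $\kappa\neq0$.
\end{enumerate}
Choosing $\eps=(1,1,0,0,0)$, we see that (B$'$) implies, for small $\omega$,
\begin{equation}\label{trace}
\tr T_\chi\neq0 .
\end{equation}

The kinematics \eqref{kin} is invariant under rotations of the $(x^1,x^4)$ plane, with generator $J$. On each multiplet we can write $J=J_Q+\hat J$. Here $J_Q$ is a sum of commutators of supercharges, and the \emph{superspin} $\hat J$ commutes with all supercharges. In Appendix \ref{sec:A} we prove that for a half-BPS multiplet of type $(n_+,n_-)$, supersymmetry and $J$-invariance imply
\begin{equation}\label{rule}
\hat J\,T=T\,\big(\hat J\otimes1+1\otimes\hat J+s\big),\qquad s=\frac{n_+-n_-}{2},
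\end{equation}
for a suitable choice of the sign of $J$.

On an irreducible multiplet $\hat J$ is a traceless multiple of the identity, so it vanishes. With 32 supercharges this applies to all three legs, and \eqref{rule} becomes
\begin{equation}
s\,T=0 .
\end{equation}
Since $s=2$ for the $(4,0)$ theory and $s=1$ for the $(3,1)$ theory, we find $T=0$, contradicting \eqref{trace}. The whole vertex vanishes, so non-minimal or parity-odd couplings cannot repair the problem. In particular, the $(4,0)$ candidate in eq.~(I.4) of \cite{CHR}, which is written using auxiliary spinors, cannot define a nonzero supersymmetric and Lorentz-invariant vertex when $m\neq0$.

To evade both arguments one must give up the 5D S-matrix, the KK modes, or their gravitational coupling. There is no conflict with the classical solutions that carry $K$, which are products of time with a gravitational instanton \cite{HullK,HullBPS}. Taub--NUT and Eguchi--Hanson spaces do not approach $\mathbb{R}^4$ globally, so these solutions are not particles in the Minkowski vacuum. KK modes would have to be such particles.

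\section{Reduction of other exotic multiplets and tensors}\label{sec:4}

Exotic tensors also occur with fewer supercharges, and one can consider them with none. We treat these two cases in turn, assuming (B$'$) throughout.

\subsection{Fewer supercharges}

Take a half-BPS multiplet of type $(n_+,n_-)$ with arbitrary $n$ and arbitrary spins. We show in Appendix \ref{sec:A} that $\Lambda$ preserves $\hat J$. For a massless state with $\hat J\chi=\mu\chi$, equation \eqref{rule} then gives
\begin{equation}
[\hat J,T_\chi]=(\mu+s)\,T_\chi .
\end{equation}
Taking the trace, $\tr T_\chi=0$ unless $\mu=-s$. We now expand the graviton in eigenstates of $\hat J$. By \eqref{trace}, $\cG_k$ must contain a state with $\hat J=-s$.

This eigenspace is preserved by the supercharges, so it contains a full Clifford module, on which $J_Q$ ranges from $-n/2$ to $n/2$. The operator $J$ is a helicity generator for $k$. The gravity multiplet therefore contains a state whose helicity has magnitude
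\begin{equation}
|s|+\frac n2=\max(n_+,n_-).
\end{equation}

\begin{quote}
\textbf{Result 2.} \emph{Suppose that a 5D half-BPS multiplet of type $(n_+,n_-)$, with any spins, couples as in (B$'$) to a gravity multiplet with spins $\leq2$. Then $n_+\leq2$ and $n_-\leq2$. In particular, no 6D theory with $(3,0)$, $(3,1)$ or $(4,0)$ supersymmetry has massless fields whose KK modes gravitate in this way.}
\end{quote}

The bound is sharp. Up to parity, the types it allows are $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$ and $(2,2)$. Each is realized at tree level by the KK modes of an ordinary 6D supergravity. As a further check, the $(2,0)$ case saturates the bound, and a well-behaved vertex for massive $(2,0)$ tensors and the gravity multiplet was indeed constructed in \cite{CGJR}.

\subsection{No supersymmetry}

Following \cite{MT}, consider a massless field of spin $\leq2$ in $D\geq6$ that yields exactly one graviton in four dimensions. Their classification of such fields can be recovered quickly. The highest weight under $\mathrm{Spin}(D-2)$ has the form $(2,\lambda_2,\dots,\lambda_r)$. The states of helicity 2 in a fixed plane form the irreducible representation $(\lambda_2,\dots,\lambda_r)$ of $\mathrm{Spin}(D-4)$. This is one-dimensional only if it is trivial, which gives the ordinary graviton, or if $D=6$. In six dimensions, writing $\lambda=|\lambda_2|$,
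\begin{equation}
\lambda=0\ \text{ for }\mathbf{(3,3)},\qquad \lambda=1\ \text{ for }\mathbf{(4,2)},\qquad \lambda=2\ \text{ for }\mathbf{(5,1)} .
\end{equation}
Thus an exotic helicity-2 state has angular momentum $\pm\lambda\neq0$ in the $(x^4,x^5)$ plane.

Let $g$ be a rotation of that plane by an angle $\theta$ that preserves the compactification. On a circle along $x^5$ we may take $\theta=\pi$. This is a proper 6D Lorentz transformation, which appears in 5D as the reflection of $x^4$ combined with the reversal of KK momentum. On a square or hexagonal $T^2$ we may take $\theta=\pi/2$ or $\theta=\pi/3$. We need one further assumption.
\begin{enumerate}
\item[(C)] The rotation $g$ is an unbroken symmetry of the compactified theory, and it acts on zero modes as it does on the 6D states.
\end{enumerate}
In the $T^2$ case, (B$'$) refers to the vertex of the 4D effective theory.

The vectors $p$, $k$ and $\eps=(1,1,0,0,0)$ used above all lie along $x^0,\dots,x^3$. So $g$ fixes them and commutes with $\Lambda$. The graviton $\chi$ is a helicity $\pm2$ state of this four-dimensional subspace. Since $g$ commutes with the 4D Lorentz group and its complexification, (C) gives $g\chi=e^{\pm i\lambda\theta}\chi$.

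Let $\cH_p$ now include all particles of mass $m$, assumed finite in number, so that $g$ acts on it. Invariance of the vertex means
\begin{equation}
g\,T_\chi\,g^{-1}=e^{\pm i\lambda\theta}\,T_\chi .
\end{equation}
Taking the trace and comparing with \eqref{trace}, we need $e^{i\lambda\theta}=1$. This fails for $\lambda=1$ with $\theta=\pi$, and for $\lambda=2$ with $\theta=\pi/2$ or $\pi/3$.

\begin{quote}
\textbf{Result 3.} \emph{Assume (C). The graviton obtained from $D_{MNP}$ cannot satisfy (B$'$) on any circle. The graviton obtained from $C_{MNPQ}$ cannot satisfy (B$'$) on a square or hexagonal $T^2$. Hence, among massless fields of spin $\leq2$ in $D\geq6$ that yield a single graviton, only the ordinary graviton can gravitate on every torus with its rotation symmetries unbroken.}
\end{quote}

The first statement has a simple explanation. The component $D_{5(\mu\nu)}$ has one index along the circle, so it is a pseudotensor in 5D, and a pseudotensor cannot couple to the stress tensor while parity is preserved. For the $(4,0)$ theory, the need to break the $\mathbb{Z}_4$ of the square torus was already noticed in \cite{MT}, from its action on KK charges. The obstruction for $D_{MNP}$ is stronger, since it is present on every circle.

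\section{String universality and final comments}\label{sec:5}

In $D\geq6$, the only massless multiplets with 32 supercharges and spins $\leq2$ are those of the ordinary supergravities and, up to parity, the $(4,0)$ and $(3,1)$ multiplets \cite{Strathdee}. We have shown that neither exotic multiplet gives interacting 5D gravity, under (A) together with either (B) or (B$'$). This closes the exotic branch of the universality question raised in \cite{MT}. It also shows that the ungauged charge found there cannot be carried by any gravitating particle, so that in this example the absence of the global symmetry follows from the infrared behaviour of the S-matrix.

Some questions remain. We have not shown that M-theory is the only completion of ordinary maximal supergravity. Nor have we excluded exotic theories whose 5D spin-2 field does not gravitate, such as the free ones. Result 3 is also weaker than the other two, because it depends on (C). An exotic tensor with no supersymmetry, or with $n_\pm\leq2$, escapes our arguments if the relevant rotation is anomalous or spontaneously broken. Any such proposal must explain that breaking, since without it Newton's constant would vanish.

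\appendix
\section{Cubic couplings of general half-BPS multiplets}\label{sec:A}

Here we prove \eqref{rule} and the fact that $\Lambda$ preserves $\hat J$. The method is to choose a spinor basis adapted to \eqref{kin}, in which the supercharges become fermionic oscillators on all three legs.

Let $S_\pm$ be the two-dimensional spinor spaces with $J=\pm\frac12$. The invariant form pairs $S_+$ nondegenerately with $S_-$, and both spaces are preserved by $\slashed p$ and $\slashed k$. The matrix $\slashed k$ is nonzero on each of them, because the complex conjugate vector $k^*$ is also $J$-invariant and $k\cdot k^*\neq0$. Moreover, $\slashed p^2=m^2$ and $\slashed p\slashed k=-\slashed k\slashed p$. Hence each $S_\pm$ has a basis $u_\pm,\slashed ku_\pm$ of eigenvectors of $\slashed p$ with opposite eigenvalues.

Eigenvectors of $\slashed p$ with different eigenvalues are orthogonal. By nondegeneracy, an eigenvector in $S_+$ and one in $S_-$ with the same eigenvalue are not. Since $\br{\slashed ku_+}{\slashed ku_-}=0$, these two spinors have opposite eigenvalues, and so do $u_+$ and $u_-$. Reversing $J$ and rescaling if necessary, we can arrange
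\begin{equation}
\slashed p\,u_\pm=\pm m\,u_\pm,\qquad \br{u_+}{u_-}=0,\qquad \br{u_+}{\slashed ku_-}=\br{\slashed ku_+}{u_-}=1 .
\end{equation}

A basis of supercharges is
\begin{equation}
x_a=Q^a(u_+),\quad x'_a=Q^a(\slashed ku_+),\quad y_a=\Omega_{ab}Q^b(u_-),\quad y'_a=\Omega_{ab}Q^b(\slashed ku_-).
\end{equation}
The first two have $J=\frac12$ and the last two have $J=-\frac12$. By \eqref{alg}, the only anticommutators that can be nonzero are
\begin{equation}\label{table}
\begin{array}{c|ccc}
 &\{x_a,y_a\}&\{x_a,y'_a\}&\{x'_a,y_a\}\\ \hline
\cH_p&0&z_a+m&z_a-m\\
\cG_k&1&0&0\\
\cH_{p+k}&1&z_a+m&z_a-m
\end{array}
\end{equation}
Set $\sigma_a=z_a/m=\pm1$, and rename
\begin{equation}
(b_a,c_a,c'_a)=\begin{cases}(x_a,\,y_a,\,y'_a)&\text{if }\sigma_a=+1,\\ (y_a,\,x_a,\,x'_a)&\text{if }\sigma_a=-1.\end{cases}
\end{equation}
The fourth supercharge in each group acts as zero on all three spaces. The table shows that on each space the Clifford algebra is generated by the $2n$ operators $b_a$ and conjugates $\bar b_a$, with $\{b_a,\bar b_b\}=\delta_{ab}$, as follows:
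\begin{itemize}
\item On $\cH_p$, $\bar b_a=c'_a/2z_a$, while $c_a=0$.
\item On $\cG_k$, $\bar b_a=c_a$, while $c'_a=0$.
\item On $\cH_{p+k}$, $\bar b_a=c_a=c'_a/2z_a$.
\end{itemize}

The operator $b_a$ has $J=\sigma_a/2$. On each space, the operator
\begin{equation}
J_Q=\frac14\sum_{a=1}^{2n}\sigma_a\,[b_a,\bar b_a]
\end{equation}
therefore has the same commutators with the supercharges as $J$ does, and $\hat J=J-J_Q$ commutes with them. The eigenvalues of $J_Q$ range from $-n/2$ to $n/2$. Since $J$ and $J_Q$ commute and are diagonalizable, so is $\hat J$.

For each of the three spaces, let $V(\cdot)$ be the subspace annihilated by all the $b_a$. The whole space is generated from it by the $\bar b_a$. On $V(\cdot)$ we have $[b_a,\bar b_a]=1$, so for all three legs
\begin{equation}\label{vac}
J_Q=\frac14\sum_a\sigma_a=\frac{n_+-n_-}{2}=s\qquad\text{on }V(\cdot).
\end{equation}

Now consider $W=V(\cH_p)\otimes V(\cG_k)$. It is annihilated by the $b_a$, and $T$ commutes with the supercharges, so $T$ maps $W$ into $V(\cH_{p+k})$. By \eqref{vac}, conservation of $J$ reads
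\begin{equation}
(\hat J+s)\,T=T\,\big(\hat J\otimes1+1\otimes\hat J+2s\big)\qquad\text{on }W .
\end{equation}
This is \eqref{rule} restricted to $W$. On $\cH_p\otimes\cG_k$, the $c'_a$ act only on the first factor and the $c_a$ only on the second, up to fermionic signs. The supercharges thus generate the entire tensor product from $W$. Both sides of \eqref{rule} commute with the supercharges, so the equation holds everywhere.

Finally, $\Lambda$ acts trivially on the $(x^1,x^4)$ plane and so commutes with $J$. It follows that $\Lambda J_Q\Lambda^{-1}$ is a sum of commutators of supercharges on $\cH_{p+k}$, with the same adjoint action on the supercharges as $J$. Its difference from $J_Q$ is central in the Clifford algebra, which is a full matrix algebra, and is also traceless. The difference therefore vanishes, and $\Lambda\hat J=\hat J\Lambda$.

\end{document}
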